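\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Hyperbolic Tori and Great Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A20, 53C42}

\begin{document}

\begin{abstract}
A surface of the $3$-sphere, or of the projective $3$-space, is called hyperbolic if its principal curvatures have opposite signs everywhere. Arnold conjectured that each side of a closed connected hyperbolic surface of the projective space contains a line. We show that this statement fails in the sphere: there is an embedded hyperbolic torus which crosses every great circle. It therefore fails for immersed surfaces of the projective space too. We also construct knotted hyperbolic tori in the sphere. The conjecture for embedded surfaces of the projective space is not settled here; we prove it for those which admit a circle of projective symmetries.
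\end{abstract}

\maketitle

Let $S^3$ be the unit sphere of $\C^2$. We identify it with the set of open half-lines issued from the origin, and write $[z,w]$ for the half-line through $(z,w)$. A \emph{great circle} is the trace on $S^3$ of a real $2$-dimensional linear subspace. The great circles are thus the inverse images of the lines of $\RP^3=S^3/\pm1$.

A smooth surface, embedded or immersed in $S^3$ or in $\RP^3$, is \emph{hyperbolic} if its second fundamental form is nondegenerate and indefinite at every point. The basic closed example is the Clifford torus
$$\{[z,w]\in S^3:~|z|=|w|\},$$
whose image in $\RP^3$ is a one-sheeted hyperboloid. It is unknotted, and it separates the two great circles
$$N=\{w=0\},\qquad P=\{z=0\}.$$
The question addressed in this paper is whether these global properties follow from the local condition of hyperbolicity.

\vskip 5mm

When the second fundamental form is definite, the local condition does govern the global shape. By the spherical version of Hadamard's theorem, due to M. do Carmo and F. Warner \cite{dCW}, a closed connected surface immersed in $S^3$ with definite second fundamental form is embedded, and bounds a convex body in an open hemisphere. In that case it makes no difference whether one works in $S^3$ or in $\RP^3$, with embeddings or with immersions.

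V. I. Arnold \cite{A1,A2} proposed to extend this picture to the other signatures. For surfaces, his conjecture predicts that each of the two domains bounded by a closed connected hyperbolic surface of $\RP^3$ contains a line. The closest results known to us are those of A. Khovanskii and D. Novikov. They proved in \cite{KN1} that a body of $\RP^3$ contains a line if its sections by the planes of some pencil are convex and depend concavely on the plane. In \cite{KN2} they established an affine version of the conjecture, for hypersurfaces asymptotic to a quadratic cone, and showed by a noncompact example in $\R^3$ that it fails under a slightly different condition at infinity.

In the sphere, two classical families of hyperbolic tori are the minimal tori and the flat tori. H. B. Lawson \cite{L2} proved that embedded minimal tori are unknotted, and S. Brendle \cite{B} that they are congruent to the Clifford torus. Flat tori are more numerous, since they include the Hopf tori \cite{P}, but the embedded ones are all invariant under the antipodal map by a theorem of Y. Kitagawa \cite{K}.

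\vskip 5mm

We show that general hyperbolic tori behave quite differently. Our main result is the existence of an embedded hyperbolic torus in $S^3$ such that \emph{neither} side contains a great circle (Theorem \ref{main}). The torus may be chosen real algebraic, and its image in $\RP^3$ is an immersed hyperbolic torus which meets every line. This gives a negative answer to the spherical form and to the immersed form of Arnold's question for surfaces. We prove also that hyperbolic tori of $S^3$ can be knotted, in infinitely many ways (Theorem \ref{thm-knot}). To our knowledge no example of either kind was known.

These results fall short of the conjecture for surfaces \emph{embedded} in $\RP^3$, which we neither prove nor disprove. What we do prove is that it holds for surfaces invariant under a circle group of projective transformations (Theorem \ref{thm-proj}). A single sharp estimate for plane curves (Proposition \ref{prop-arch}) is responsible both for the examples in the sphere and for this rigidity in the projective space.

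\vskip 5mm

Three known ideas are used. The reduction of an invariant surface to a curve in the orbit space is the method of W.-Y. Hsiang and Lawson \cite{HL}. Our main example contains pieces of the spherical helicoids of \cite{L1}. Finally, the idea of obtaining a domain without lines by thickening a saddle-shaped strip occurs in the affine example of \cite{KN2}.

In the first section we express the hyperbolicity of an invariant surface by a differential inequality, and determine how much room a solution needs in order to turn back. The second section explains how to thicken a hyperbolic band into a solid torus with hyperbolic boundary, and gives the knotted examples. The main theorem is proved in the third section, and the last one deals with the projective space.

\vskip 5mm

Smooth means $C^\infty$. We write $\langle x,y\rangle=\re(\bar xy)$ for $x,y\in\C$. A great circle disjoint from $P$ comes from the graph of an $\R$-linear map $\C\to\C$, so it has a parametrisation
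\begin{equation}\label{eq-circle}
\theta\mapsto[e^{i\theta},\,ae^{i\theta}+be^{-i\theta}],\qquad a,b\in\C.
\end{equation}
It is also disjoint from $N$ if and only if $|a|\neq|b|$, and then its second coordinate has winding number $\pm1$ around $0$.

\section{Screw surfaces}

\subsection{A criterion for hyperbolicity}

Let $X(s,\theta)\in\C^2\setminus\{0\}$ be a lift of a local parametrisation of a surface of $S^3$. At a given point, let $L$ be a nonzero real linear form vanishing on $X$, $X_s$ and $X_\theta$. The matrix of the second fundamental form is then a nonzero multiple of
\begin{equation}\label{eq-II}
\begin{pmatrix}L(X_{ss})&L(X_{s\theta})\\ L(X_{s\theta})&L(X_{\theta\theta})\end{pmatrix}.
\end{equation}
Indeed, this is the definition when $|X|=1$, and multiplying $X$ by a positive function multiplies \eqref{eq-II} by the same function. In particular hyperbolicity is preserved by $GL_4(\R)$. For immersions of a compact surface, possibly with boundary, it is an open condition in the $C^2$ topology.

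\begin{defi}
Let $r\in\R$ and let $\gamma$ be a regular curve in $\C$. The \emph{screw surface} of $\gamma$ with \emph{rate} $r$ is the surface parametrised by
$$(s,\theta)\mapsto[e^{i\theta},\,e^{ir\theta}\gamma(s)].$$
\end{defi}

\begin{lemma}\label{lem-crit}
Let $\gamma$ be parametrised by arc length. Put $n=i\gamma'$, and define $\kappa$ and $h$ by $\gamma''=\kappa n$ and $h=-\langle\gamma,n\rangle$. The screw surface of $\gamma$ is immersed, and it is hyperbolic if and only if
$$(r^2-1)\,\kappa h<r^2$$
along $\gamma$. In particular, the screw surface of a straight segment is hyperbolic for every $r\neq0$.
\end{lemma}

\begin{proof}
The surface is invariant under the isometries $(z,w)\mapsto(e^{i\theta}z,e^{ir\theta}w)$, so we may compute at $\theta=0$. For $X=(e^{i\theta},e^{ir\theta}\gamma)$, the three vectors
$$X=(1,\gamma),\qquad X_\theta=(i,ir\gamma),\qquad X_s=(0,\gamma')$$
are independent over $\R$, and they are annihilated by
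$$L(z,w)=\langle w,n\rangle-\langle\gamma,n\rangle\re z-\langle ir\gamma,n\rangle\im z.$$
We have $X_{ss}=(0,\kappa n)$, $X_{s\theta}=(0,rn)$ and $X_{\theta\theta}=(-1,-r^2\gamma)$. The values of $L$ on these vectors are $\kappa$, $r$ and $(r^2-1)h$. Hence the determinant of \eqref{eq-II} is $(r^2-1)\kappa h-r^2$.
\end{proof}

For $r=1$ the condition is empty, and we recover the Hopf tori. From now on $r>1$ unless otherwise stated, and we put
$$\eps=\frac1{r^2-1},\qquad \omega=(r-1)\pi.$$

The condition becomes simpler in the logarithmic plane. Write $\gamma=e^c$ with $c=u+i\psi$. We think of $u$ as the \emph{height} and of $\psi$ as the horizontal coordinate, so that the rays issued from $0$ become vertical lines. Curves of the logarithmic plane are parametrised by their own arc length, and we write $c'=e^{i\alpha}$. Thus $u'=\cos\alpha$ and $\psi'=\sin\alpha$.

\begin{defi}
A smooth curve $c=u+i\psi$ is \emph{admissible} if
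\begin{equation}\label{eq-adm}
u''+u'^2+\eps>0.
\end{equation}
\end{defi}

This condition does not depend on the orientation of $c$, and it is invariant under translations.

\begin{lemma}\label{lem-log}
The screw surface of $e^c$ is hyperbolic if and only if $c$ is admissible.
\end{lemma}

\begin{proof}
The curve $e^c$ has speed $e^u$ and unit tangent vector $e^{i(\psi+\alpha)}$. Hence $\kappa=e^{-u}(\sin\alpha+\alpha')$ and $h=e^u\sin\alpha$, so that
$$\kappa h=\sin^2\alpha+\alpha'\sin\alpha=1-u'^2-u''.$$
Since $r^2/(r^2-1)=1+\eps$, the claim follows from Lemma \ref{lem-crit}.
\end{proof}

\begin{ex}\label{ex-adm}
\begin{enumerate}
\item A curve whose curvature satisfies $|\alpha'|<\eps$ is admissible.
\item A curve along which $u'$ is nondecreasing is admissible, however large its curvature may be.
\end{enumerate}
\end{ex}

\subsection{Arches}

By the second example, a descending curve can turn upwards in as little room as we please. The opposite turn cannot be made so sharply.

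\begin{defi}
An \emph{arch} is an admissible curve $c:(a,b)\to\C$, with $-\infty\le a<b\le+\infty$, such that $\psi$ is bounded, $\psi'>0$, and $u'$ tends to $1$ at $a$ and to $-1$ at $b$. Its \emph{width} is $\psi_b-\psi_a$, where $\psi_a$ and $\psi_b$ are the limits of $\psi$ at $a$ and $b$.
\end{defi}

\begin{ex}
For $r=2$ we have $\eps=1/3$. An upper half-circle of radius $3.1$ is then an arch, and its width is smaller than $2\pi$.
\end{ex}

\begin{prop}\label{prop-arch}
\begin{enumerate}
\item Every arch has width greater than $\omega$, and contains two points which differ by $i\omega$.
\item For every $\omega'>\omega$, there is a smooth embedded admissible curve made of an ascending vertical half-line, an arch of finite length and of width less than $\omega'$, and a descending vertical half-line.
\end{enumerate}
\end{prop}

\begin{proof}
Both assertions rest on the value of the integral
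\begin{equation}\label{eq-int}
\int_0^\pi\frac{\sin^2\alpha\,d\alpha}{\eps+\cos^2\alpha}
=(1+\eps)\int_0^\pi\frac{d\alpha}{\eps+\cos^2\alpha}-\pi
=\pi\sqrt{\frac{1+\eps}{\eps}}-\pi=\omega .
\end{equation}

(1) Define
$$G(v)=\int_{-1}^v\frac{\sqrt{1-t^2}}{\eps+t^2}\,dt .$$
By \eqref{eq-int}, $G$ is an increasing homeomorphism from $[-1,1]$ onto $[0,\omega]$, and $G(-v)=\omega-G(v)$. Along an arch we have $\psi'=\sqrt{1-u'^2}>0$, and \eqref{eq-adm} gives
$$\big(G(u')+\psi\big)'=\psi'\Big(\frac{u''}{\eps+u'^2}+1\Big)>0.$$
The function $G(u')+\psi$ has limit $\omega+\psi_a$ at $a$ and $\psi_b$ at $b$. Therefore $\psi_b-\psi_a>\omega$, and
\begin{equation}\label{eq-comp}
\omega+\psi_a-\psi<G(u')<\psi_b-\psi
\end{equation}
at every point of the arch.

Write the arch as a graph $u=f(\psi)$ over $(\psi_a,\psi_b)$. Its slope is $m(G(u'))$, where $m:(0,\omega)\to\R$ is defined by $m(G(v))=v/\sqrt{1-v^2}$. The function $m$ is strictly increasing and integrable, with
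$$\int_0^\omega m(x)\,dx=\int_{-1}^1\frac{v\,dv}{\eps+v^2}=0 .$$
By \eqref{eq-comp}, the slope is greater than $m(\omega+\psi_a-\psi)$ on $(\psi_a,\psi_a+\omega)$, and smaller than $m(\psi_b-\psi)$ on $(\psi_b-\omega,\psi_b)$. So its integral lies in $(0,+\infty]$ over the first interval, and in $[-\infty,0)$ over the second. It follows that $f(\psi+\omega)-f(\psi)$ is positive for $\psi$ close to $\psi_a$ and negative for $\psi$ close to $\psi_b-\omega$. Hence it vanishes at some point in between.

(2) In terms of $\alpha$, condition \eqref{eq-adm} reads
\begin{equation}\label{eq-alpha}
\alpha'\sin\alpha<\eps+\cos^2\alpha .
\end{equation}
Fix $\eta>0$, and let $\alpha_0:[0,l]\to[0,\pi]$ be the increasing diffeomorphism determined by
$$\frac1{\alpha_0'}=\frac{\sin\alpha_0}{\eps+\cos^2\alpha_0}+\eta .$$
It satisfies \eqref{eq-alpha}, and $\int_0^l\sin\alpha_0=\omega+2\eta$ by \eqref{eq-int}.

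Choose a smooth function $\chi:\R\to[0,l]$ equal to $0$ on $(-\infty,0]$ and to $l$ on $[l+\eta,+\infty)$, with $0<\chi'\le1$ on $(0,l+\eta)$. The function $\alpha=\alpha_0\circ\chi$ is smooth on $\R$ and still satisfies \eqref{eq-alpha}. A curve with $c'=e^{i\alpha}$ has the required shape. The width of its arch is
$$\int_0^{l+\eta}\sin\alpha\le\int_0^{l+\eta}\chi'\sin\alpha+\int_0^{l+\eta}(1-\chi')=\omega+3\eta,$$
which is less than $\omega'$ for small $\eta$.
\end{proof}

\section{From bands to tori}

In this section $r=q/p$, where $0<p<q$ are coprime integers. The screw surfaces of rate $r$ are invariant under the circle action
$$g_t(z,w)=(e^{ipt}z,e^{iqt}w),$$
whose orbits other than $N$ and $P$ are torus knots of type $(p,q)$. We use the covering map
$$E:\C\times\R/2\pi p\Z\longrightarrow S^3\setminus(N\cup P),\qquad E(c,\theta)=[e^{i\theta},\,e^{ir\theta+c}],$$
and write $E(D)$ for $E(D\times\R/2\pi p\Z)$ when $D\subset\C$.

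If $E(c,\theta)=E(\tilde c,\tilde\theta)$, then $\tilde\theta=\theta+2\pi k$ for some integer $k$, and $c-\tilde c\in2\pi i(rk+\Z)$. Since $rk$ is an integer only when $p$ divides $k$, the map $E$ is an embedding on $D\times\R/2\pi p\Z$ as soon as $D$ lies in a vertical strip of width less than $2\pi/p$.

\subsection{Thickening}

\begin{defi}
A \emph{band} is a compact hyperbolic surface $B$ embedded in $S^3$, diffeomorphic to an annulus or to a M\"obius strip, with the following property. Each boundary component is an orbit $E(\{c_0\})$, near which $B$ coincides with $E(c_0+[0,1))$.
\end{defi}

In other words, each boundary component corresponds to the \emph{lower} end of a vertical segment.

\begin{lemma}\label{lem-thick}
Every neighbourhood of a band $B$ contains a compact solid torus $U$ with smooth hyperbolic boundary, which contains $B$ in its interior and is a tubular neighbourhood of the core circle of $B$.
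\end{lemma}

\begin{proof}
Choose $\eta>0$ so small that, for each boundary component $E(\{c_0\})$, the pair $(c,\theta)$ is a coordinate system on the open set $O=E(\{|c-c_0|<2\eta\})$, and $B\cap O=E(c_0+[0,2\eta))$. If there are two such open sets, we require them to be disjoint. Take a Riemannian metric on $S^3$ equal to $du^2+d\psi^2+d\theta^2$ where $|c-c_0|\le\eta$. It will only serve to define parallel surfaces.

For small $\delta>0$, the normal exponential map of this metric embeds the bundle of normal vectors to $B$ of length at most $\delta$. Let $T_\delta$ be its image. The unit normal vectors form a double covering $\hat B$ of $B$. As $\delta\to0$, the maps $\nu\mapsto\exp(\delta\nu)$ converge in the $C^2$ topology to the projection $\hat B\to B\subset S^3$, which is a hyperbolic immersion. So these maps are hyperbolic for small $\delta$.

It remains to round off $T_\delta$ along the boundary of $B$. For small $\delta$, the part of $T_\delta$ where $|c-c_0|<\eta/2$ is given by
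$$\re(c-c_0)\ge0,\qquad|\im(c-c_0)|\le\delta .$$
Fix a compact convex set $\Delta\subset\{u\le0\}$ bounded by the segment $[-i,i]$ and by a smooth arc from $-i$ to $i$. We choose this arc to begin with a descending vertical segment, to end with an ascending one, and to have $u'$ nondecreasing. By Example \ref{ex-adm}(2), its image under $c\mapsto c_0+\delta c$ is admissible for every $\delta>0$.

Let $U$ be the union of $T_\delta$ and of the sets $E(c_0+\delta\Delta)$. For small $\delta$, each of these sets meets $T_\delta$ exactly along $E(c_0+\delta[-i,i])$. The boundary of $U$ is then smooth, and it is hyperbolic by Lemma \ref{lem-log}. Finally, $U$ is obtained from an interval bundle over $B$ by attaching collars, so it is a tubular neighbourhood of the core of $B$. It shrinks to $B$ as $\delta\to0$.
\end{proof}

\subsection{Knotted tori}

\begin{thm}\label{thm-knot}
For every integer $p\ge1$, the torus knot of type $(p,p+1)$ has a compact tubular neighbourhood in $S^3$ whose boundary is hyperbolic and which contains no great circle.
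\end{thm}

\begin{proof}
Take $q=p+1$, so that $\omega=\pi/p$. Proposition \ref{prop-arch}(2) provides an arch of width less than $2\pi/p$. Keeping a vertical segment at each of its ends, we obtain a compact admissible arc $c$ inside an open vertical strip $D$ of width less than $2\pi/p$. Then $E(c)$ is a band whose core is an orbit. By Lemma \ref{lem-thick}, this orbit has a tubular neighbourhood $U\subset E(D)$ with hyperbolic boundary.

Suppose that $E(D)$ contains a great circle. It is disjoint from $N$ and $P$, so it has the form \eqref{eq-circle} with $|a|\ne|b|$. Since $E$ is an embedding over $D$, we can write it as $\theta\mapsto E(k(\theta),\theta+\theta_0)$ for $\theta\in[0,2\pi]$, where $k$ is a path in $D$ and $\theta_0\in2\pi\Z$ is a constant. The argument of the second coordinate varies by $\pm2\pi$, and therefore
$$|\im k(2\pi)-\im k(0)|=|\pm2\pi-2\pi r|\ge2\pi/p .$$
This exceeds the width of $D$, a contradiction.
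\end{proof}

For $p\geq2$ these knots are nontrivial and pairwise distinct. We obtain the following consequence.

\begin{cor}
The embedded hyperbolic tori of $S^3$ belong to infinitely many isotopy classes.
\end{cor}

\section{A torus crossing all great circles}

The tori just constructed still have $N$ and $P$ on their outer side. We now get rid of the great circles on both sides at once.

\begin{thm}\label{main}
There is an embedded hyperbolic torus $\Sigma\subset S^3$ such that every great circle meets both components of $S^3\setminus\Sigma$. It can be chosen to be the regular zero set in $S^3$ of a real polynomial.
\end{thm}

\begin{cor}\label{cor-imm}
There is a hyperbolic immersion of the torus in $\RP^3$ whose image meets every line.
\end{cor}

The corollary is obtained by projecting $\Sigma$ to $\RP^3$. The theorem is a consequence of the next proposition, whose proof occupies the rest of the section.

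\begin{prop}\label{prop-key}
There is a band, of rate $2$, which meets every great circle and contains none.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B$ be such a band. The space of great circles is compact and $B$ is closed, so some neighbourhood of $B$ contains no great circle. Choose a solid torus $U$ inside this neighbourhood as in Lemma \ref{lem-thick}. Every great circle meets the interior of $U$, because it meets $B$, and it also meets the complement of $U$. So $\partial U$ has the first property of the statement.

Write $U=\{F\le0\}$, where $F$ is a smooth function on $S^3$ with regular value $0$. By compactness there is $\mu>0$ such that $\min_\ell F\le-\mu$ and $\max_\ell F\ge\mu$ for all great circles $\ell$. A polynomial close enough to $F$ in $C^2(S^3)$ takes both signs on each great circle. Its zero set is a regular torus $C^2$-close to $\partial U$, hence hyperbolic.
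\end{proof}

\subsection{An invariant M\"obius strip}

Take $p=1$ and $q=r=2$, so that $\eps=1/3$ and $\omega=\pi$. The map
$$\zeta:S^3\setminus P\to\C,\qquad\zeta[z,w]=\frac{w\bar z^2}{|z|^3},$$
sends $[e^{i\theta},y]$ to $e^{-2i\theta}y$. It is a trivial circle bundle, and the screw surface of a curve is its inverse image under $\zeta$. Note that $\zeta^{-1}(0)=N$, that $|\zeta|$ tends to infinity at $P$, and that
\begin{equation}\label{eq-odd}
\zeta(-x)=-\zeta(x).
\end{equation}

We construct an arc $\Gamma\subset\C$ which comes from infinity, passes through $0$, and ends with a hook pointing towards $0$. Its two halves are drawn in the logarithmic plane.

By Proposition \ref{prop-arch}(2), there is an admissible curve $c_1$ made of the half-line $\{\psi=0,\,u\le0\}$, an arch of width $W<3\pi/2$, and a compact descending vertical segment. Let $u_0$ be the minimum of the height on the arch and the segment. Thus $c_1$ lies in the strip $0\le\psi\le W$, and its points of height less than $u_0$ all have $\psi=0$.

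Choose a smooth function $\beta:\R\to[\pi,3\pi/2]$ equal to $\pi$ on $(-\infty,-1]$ and to $3\pi/2$ on $[0,+\infty)$. Let $c_2$ be the graph
$$\psi=\beta\big((u-u_0)/M\big),\qquad u\in\R .$$
Its curvature is $O(M^{-2})$, so it is admissible for large $M$ by Example \ref{ex-adm}(1). It is disjoint from $c_1$, since it has $\psi\ge\pi$ below the height $u_0$, and $\psi=3\pi/2>W$ from that height on.

The exponential is injective on the strip $0\le\psi\le3\pi/2$. Hence
$$\Gamma=e^{c_2}\cup\{0\}\cup e^{c_1}$$
is a smooth, properly embedded half-open arc. It coincides with the real axis near $0$, and with the negative imaginary half-axis near infinity. Set
$$B=\zeta^{-1}(\Gamma)\cup P .$$

\begin{lemma}\label{lem-band}
The set $B$ is a band, diffeomorphic to a M\"obius strip.
\end{lemma}

\begin{proof}
The embedded surface $\zeta^{-1}(\Gamma)$ is hyperbolic by Lemma \ref{lem-log} away from $N$. It is hyperbolic near $N$ by Lemma \ref{lem-crit}, because $\Gamma$ is straight near $0$.

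Near $P$, use the coordinates $[x,e^{i\varphi}]$ with $x\in\C$, in which $\zeta=e^{i\varphi}\bar x^2/|x|^3$. There $B$ is the set of points
$$[\,se^{i\pi/4}e^{i\varphi/2},\,e^{i\varphi}\,],\qquad s\in\R\text{ small}.$$
This is a smooth M\"obius strip with core $P$. After exchanging the two coordinates, it is the screw surface of a straight segment with rate $1/2$, so it is hyperbolic by Lemma \ref{lem-crit}.

The rest of $B$ is an annulus attached to the boundary of this strip. Finally, the boundary of $B$ corresponds to the lower end of the vertical segment which terminates $c_1$.
\end{proof}

\begin{lemma}\label{lem-meet}
The band $B$ meets every continuous loop $C:\R/2\pi\Z\to S^3$ such that $C(t+\pi)=-C(t)$ for all $t$.
\end{lemma}

\begin{proof}
Suppose that $C=(z,w)$ avoids $B$. Since $B$ contains $N$ and $P$, the functions $z$ and $w$ do not vanish. The loop $\zeta\circ C$ avoids $e^{c_2}\cup\{0\}$. On the complement of this set the argument has a continuous branch, with values between $\beta((u-u_0)/M)$ and $\beta((u-u_0)/M)+2\pi$ on the circle of radius $e^u$. So $w\bar z^2$ has winding number $0$, and $w$ has even winding number. But $w(t+\pi)=-w(t)$ forces this number to be odd.
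\end{proof}

\begin{lemma}\label{lem-two}
The only great circles contained in $B$ are $N$ and $P$.
\end{lemma}

\begin{proof}
Let $\ell\subset B$ be a great circle other than $P$. Since $\ell=-\ell$, formula \eqref{eq-odd} shows that $\zeta(\ell\setminus P)$ lies in $\Gamma\cap(-\Gamma)$, which is bounded. Hence $\ell$ is disjoint from $P$. In the parametrisation \eqref{eq-circle}, its image under $\zeta$ is the loop
\begin{equation}\label{eq-lambda}
\lambda(\theta)=ae^{-i\theta}+be^{-3i\theta}.
\end{equation}
This loop lies in the arc $\Gamma$, on which every $1$-form is exact. Therefore
$$0=\int_0^{2\pi}\bar\lambda\,d\lambda=-2\pi i\,(|a|^2+3|b|^2).$$
So $a=b=0$, that is, $\ell=N$.
\end{proof}

\subsection{Breaking the symmetry}

The two remaining great circles are destroyed by a small perturbation which commutes with the antipodal map.

\begin{proof}[Proof of Proposition \ref{prop-key}]
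Choose points $x_N\in N$ and $x_P\in P$. Let $A=-A$ be the union of four disjoint closed balls centred at $\pm x_N$ and $\pm x_P$. We take them so small that $A$ avoids $\partial B$ and contains neither $N$ nor $P$.

Let $\xi$ be a smooth vector field supported in $A$, invariant under the antipodal map, and transverse to $B$ at $x_N$ and $x_P$. Denote its flow by $\Phi_t$, and put $B_t=\Phi_t(B)$. For small $t>0$, the surface $B_t$ is a band. It agrees with $B$ outside $A$, and by transversality it contains neither $x_N$ nor $x_P$.

If $\ell$ is a great circle, then $\Phi_t^{-1}(\ell)$ satisfies the hypothesis of Lemma \ref{lem-meet}. Hence $\ell$ meets $B_t$.

It remains to see that $B_t$ contains no great circle for small $t>0$. Otherwise there are great circles $\ell_k\subset B_{t_k}$, with $t_k>0$ tending to $0$. After extracting a subsequence, they converge to a great circle contained in $B$, which is $N$ or $P$ by Lemma \ref{lem-two}. For large $k$, the set $\ell_k\setminus A$ is a nonempty open subset of $\ell_k$. It is antipodally invariant and contained in $B$.

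Assume that the limit is $N$, and write $\zeta\circ\ell_k$ in the form \eqref{eq-lambda}. For large $k$ this loop stays in a disc around $0$ where $\Gamma$ is the real axis. So it is real on a nonempty open set of parameters, hence everywhere by analyticity. As it has only negative frequencies, it vanishes. Thus $\ell_k=N$, which contradicts $x_N\notin B_{t_k}$.

Assume that the limit is $P$. Since $x_P\notin B_{t_k}$, we have $\ell_k\ne P$, so we can choose a point $y_k$ in $\ell_k\setminus(A\cup P)$. Both $y_k$ and $-y_k$ belong to $B$, hence $\zeta(y_k)$ lies in the bounded set $\Gamma\cap(-\Gamma)$. This contradicts the fact that $y_k$ approaches $P$.
\end{proof}

\section{The projective case}

The examples of Theorem \ref{thm-knot} are embedded because the critical width $\omega=\pi/p$ is only half of the period $2\pi/p$ of the logarithmic plane. In the projective space $\omega$ becomes a period itself, in view of the identity
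\begin{equation}\label{eq-anti}
-E(c,\theta)=E(c-i\omega,\theta+\pi).
\end{equation}
Arches are then excluded, and this leads to the following result.

\begin{thm}\label{thm-proj}
Let $S\subset\RP^3$ be a closed connected embedded hyperbolic surface, invariant under a subgroup of $PGL_4(\R)$ isomorphic, as a Lie group, to the circle. Then every connected component of $\RP^3\setminus S$ contains a line.
\end{thm}

We begin with the statement about plane curves on which the proof relies.

\begin{lemma}\label{lem-noarch}
Let $\mathcal C\subset\C$ be a properly embedded one-dimensional submanifold without boundary, invariant under translation by $i\omega$, whose components are admissible. Then no arc of $\mathcal C$ on which $\psi$ is bounded has $u'$ tending to $1$ at its initial end and to $-1$ at its final end.
\end{lemma}

\begin{proof}
Suppose that there is such an arc, and extend $u'$ by continuity to its ends. Consider the first point where $u'=-1$, and the last point before it where $u'=1$. Between them $\psi'$ does not vanish. After reversing the orientation if necessary, we obtain an arch.

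By Proposition \ref{prop-arch}(1), this arch contains a compact arc $J$ whose endpoints differ by $i\omega$. The union of the translates $J+ik\omega$, for $k\in\Z$, is the graph of a continuous function of $\psi\in\R$ and is contained in $\mathcal C$. It is therefore a whole component of $\mathcal C$. On this component $|u'|$ is at most $\max_J|u'|<1$. This is impossible, since the component contains the arch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-proj}]
Let $\tilde S\subset S^3$ be the inverse image of $S$. The circle group lifts to a circle subgroup of $SL_4(\R)$. After a real linear change of coordinates, we may assume that it acts by
$$g_t(z,w)=(e^{ipt}z,e^{iqt}w),$$
with $p,q$ coprime and $0\le p\le q$. The circle is connected, so it preserves each component of the complement of $S$. If $p=q=1$, all the orbits are great circles and there is nothing to prove.

\vskip 3mm

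Assume that $p=0$ and $q=1$, so that $N$ is fixed pointwise. At a point of $\tilde S\cap N$, the tangent plane would be the plane of rotation. The second fundamental form would be invariant under all rotations of this plane, and could not be indefinite. So $\tilde S$ avoids $N$, and
$$\tilde S=\{[x,e^{i\varphi}]:~x\in\gamma,\ \varphi\in\R\}$$
for a finite disjoint union $\gamma$ of simple closed curves, with $\gamma=-\gamma$.

Lemma \ref{lem-crit}, applied with $r=0$ after exchanging the coordinates, gives $\kappa h>0$. In particular $h$ does not vanish. Hence each component of $\gamma$ avoids $0$ and is transverse to the rays, so it meets each ray exactly once. Such a curve intersects its opposite, and is therefore equal to it. Since $S$ is connected, $\gamma$ has only one component. The two sides of $\tilde S$ contain $P$ and $N$ respectively.

\vskip 3mm

Assume finally that $0<p<q$, and put $r=q/p$. Outside $N\cup P$ we have $\tilde S=E(\mathcal C)$, where $\mathcal C$ is the set of all $c\in\C$ whose orbit $E(\{c\})$ lies in $\tilde S$. By Lemma \ref{lem-log} and \eqref{eq-anti}, the set $\mathcal C$ satisfies the hypotheses of Lemma \ref{lem-noarch}. The circles $N$ and $P$ are orbits, so each of them is either contained in $\tilde S$ or disjoint from it. We show that both are disjoint from it.

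The map $-g_{\pi/q}$ preserves $\tilde S$ and fixes $P$ pointwise. It rotates the normal planes of $P$ by the angle $\pi+\pi p/q$, which is not a multiple of $\pi$. So it preserves no normal line, and $\tilde S$ cannot contain $P$.

The same argument with $-g_{\pi/p}$ shows that $\tilde S$ can contain $N$ only if $p=1$. In that case $[e^{i\theta},y]\mapsto e^{-iq\theta}y$ is a trivial circle bundle from $S^3\setminus P$ to $\C$. The surface $\tilde S$ is then the screw surface of a finite union of smooth simple closed curves, one of which passes through $0$. Remove $0$ from this curve and take a logarithm. We obtain an arc of $\mathcal C$ on which $\psi$ has finite limits at both ends, while $u'$ tends to $1$ at the initial end and to $-1$ at the final end. This contradicts Lemma \ref{lem-noarch}.

The orbit space of $S^3\setminus(N\cup P)$ under the group generated by the $g_t$ and $-1$ is the cylinder $\C/i\Lambda$, where $\Lambda$ is the cyclic group $(2\pi/p)\Z+\omega\Z$. Since $S$ is connected and avoids the images of $N$ and $P$, it corresponds to a single simple closed curve of this cylinder.

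If this curve were contractible, it would lift to a simple closed curve in $\mathcal C$. By the theorem of turning tangents, $u'$ would take both values $1$ and $-1$ on it, against Lemma \ref{lem-noarch}. So the curve cuts the cylinder into two pieces, one containing the end $u\to-\infty$ and the other the end $u\to+\infty$. Hence $\RP^3\setminus S$ has two components, which contain the images of $N$ and of $P$ respectively.
\end{proof}

\begin{rmk}
Lemma \ref{lem-noarch} is the place where embeddedness in $\RP^3$, rather than in $S^3$, is essential. Theorem \ref{main} and Corollary \ref{cor-imm} show that any proof of Arnold's conjecture for surfaces has to use both embeddedness and the antipodal symmetry, since the conclusion fails when either one is dropped.
\end{rmk}

\end{document}
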